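\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\GB{{\mathbf G}}\def\BB{{\mathbf B}}\def\TB{{\mathbf T}}\def\UB{{\mathbf U}}
\def\LB{{\mathbf L}}\def\MB{{\mathbf M}}\def\HB{{\mathbf H}}\def\PB{{\mathbf P}}
\def\AC{{\mathcal A}}\def\BC{{\mathcal B}}\def\EC{{\mathcal E}}\def\FC{{\mathcal F}}
\def\NC{{\mathcal N}}\def\TC{{\mathcal T}}\def\VC{{\mathcal V}}\def\XC{{\mathcal X}}
\def\OC{{\mathcal O}}\def\LC{{\mathcal L}}
\def\ZM{{\mathbb Z}}\def\QM{{\mathbb Q}}\def\CM{{\mathbb C}}\def\NM{{\mathbb N}}\def\HM{{\mathbb H}}
\def\fg{{\mathfrak g}}\def\fb{{\mathfrak b}}\def\fn{{\mathfrak n}}\def\ft{{\mathfrak t}}
\def\GD{\check G}\def\TD{\check T}\def\HD{\check H}\def\MD{\check M}\def\PD{\check P}
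\def\Gr{{\mathcal{G}r}}\def\St{\mathrm{St}}\def\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Bs}{BS}

\begin{document}

\title{Parity sheaves and tilting modules in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which indecomposable tilting modules correspond to parity sheaves under the geometric Satake equivalence. The answer is an explicit condition on the highest weight. It covers all reductive groups and all characteristics except type $E_8$ in characteristic $2$, where we obtain a partial answer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tilting modules and parity sheaves}
Let $\GB$ be a split reductive group over a field $k$ of characteristic $p>0$, with maximal torus $\TB$, root system $\Phi$, Weyl group $W$ and dominant weights $\Lambda^+$. Let $\GD\supset\TD$ be the dual complex group and torus, let $\OC=\CM[[t]]$, and let $\Gr$ be the affine Grassmannian of $\GD$.

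Each $\lambda\in\Lambda^+$ gives two complexes on the closure of the $\GD(\OC)$-orbit $\Gr^\lambda$. One is the perverse sheaf $\TC(\lambda)$ which corresponds to the indecomposable tilting module $T(\lambda)$ under the geometric Satake equivalence \cite{MV}. The other is the parity sheaf $\EC(\lambda)$ of \cite{JMW1}. We take the latter in the non-equivariant derived category, where it exists for every $p$.

Juteau, Mautner and Williamson proved that the two agree when $p$ exceeds an explicit bound \cite[Theorem 1.8]{JMW2}. Mautner and Riche improved the bound:

\begin{thm}[\cite{MR}]\label{thm-good}
If $p$ is good for $\GB$, then $\EC(\lambda)=\TC(\lambda)$ for all $\lambda\in\Lambda^+$.
\end{thm}

For most bad primes equality already fails at the highest short root \cite[Proposition 4.22]{JMW1}. The following substitute, conjectured in degree zero in \cite{JMW2}, is due to Bezrukavnikov, Gaitsgory, Mirkovi\'c, Riche and Rider.\footnote{They work with \'etale sheaves. The statement passes to $\CM$ by the usual comparison \cite[\S6]{BBD}.}

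\begin{thm}[\cite{BGMRR}]\label{thm-bgmrr}
For every $p$, the perverse cohomology sheaves of $\EC(\lambda)$ are tilting.
\end{thm}

This leaves open for which $\lambda$ the equality $\EC(\lambda)=\TC(\lambda)$ holds when $p$ is bad. That question is the subject of this paper.

\subsection{Critical subdiagrams}
We number simple roots as in Bourbaki. Call a subdiagram of the Dynkin diagram \emph{critical} if its type appears with $p$ in Table~\ref{table}. A prime is bad exactly when a critical subdiagram exists. Given one, let $\MB$ be the corresponding standard Levi subgroup, and let $\LB\subset\MB$ be obtained by deleting the node $j$. A tilde indicates short roots.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|l|}
\hline
p&\MB&j&\LB&\text{Weights of $\MB$ }(b\ge0)\\ \hline\hline
2&C_2&2&\tilde A_1&b\varpi_2\\
2&G_2&2&\tilde A_1&b\varpi_2\\
2&D_4&2&3A_1&b\varpi_2\\ \hline
3&G_2&2&\tilde A_1&b\varpi_2,\ \varpi_1+b\varpi_2\\
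3&F_4&2&\tilde A_2+A_1&b\varpi_2,\ \varpi_1+b\varpi_2\\
3&E_6&4&2A_2+A_1&b\varpi_4,\ \varpi_2+b\varpi_4\\ \hline
5&E_8&5&A_4+A_3&b\varpi_5,\ \varpi_i+b\varpi_5\ (i=6,7,8)\\ \hline
\end{array}
\]
\caption{Critical subdiagrams}\label{table}
\end{table}

Let $C_\LB$ be the set of weights $\nu$ with $0<\langle\nu+\rho_\LB,\alpha^\vee\rangle<p$ for all positive roots $\alpha$ of $\LB$. The last column lists the dominant weights of the derived group of $\MB$ which satisfy this condition.

\begin{defi}
A weight $\lambda\in\Lambda^+$ is \emph{obstructed} if some $W$-conjugate of $\lambda$ restricts, on some critical subdiagram, to a non-zero weight in the last column of Table~\ref{table}.
\end{defi}

Equivalently, some conjugate of $\lambda$ lies in $C_\LB$ and is not orthogonal to all roots of $\MB$. Indeed, if a weight in $C_\LB$ is not $\MB$-dominant, then the product of the longest elements for $\MB$ and $\LB$ takes it to an $\MB$-dominant weight in $C_\LB$.

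\subsection{When tilting equals parity}
Our main result is the following.

\begin{thm}\label{thm-main}
Let $\lambda\in\Lambda^+$.
\begin{enumerate}
\item If $\lambda$ is obstructed, then $\EC(\lambda)$ is not perverse.
\item If $\lambda$ is not obstructed, then $\EC(\lambda)=\TC(\lambda)$, except possibly when $p=2$ and $\Phi$ has a component of type $E_8$.
\end{enumerate}
\end{thm}

For example, let $p=2$ and use the usual coordinates in the classical types. Then $\EC(\lambda)=\TC(\lambda)$ fails exactly when:
\begin{itemize}
\item in type $B_n$, $\lambda$ has both a zero and a non-zero coordinate;
\item in type $C_n$, $\lambda$ has two equal non-zero coordinates;
\item in type $D_n$, $\lambda$ has two zero coordinates and two equal non-zero ones.
\end{itemize}
When $\GB=\MB$, the failures are the non-zero weights in the table.

We do not know whether (2) holds for $E_8$ in characteristic $2$. To state what we can prove there, let $e$ be a regular nilpotent element of $\Lie\LB$. Call a module \emph{$e$-free} if it is free over $k[e]/(e^p)$.

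\begin{thm}\label{thm-E8}
Let $\GB$ be of type $E_8$ and $p=2$. If $T(\lambda)$ is $e$-free, then $\EC(\lambda)=\TC(\lambda)$. The converse holds if $\lambda$ does not vanish on the subdiagram $D_4$.
\end{thm}

Since $T(\lambda)$ is $e$-free for $\lambda\in(p-1)\rho+\Lambda^+$, the two theorems give a statement with no case left open.

\begin{cor}
In every characteristic, $\EC(\lambda)=\TC(\lambda)$ for all regular dominant $\lambda$, unless $p=3$ and $\lambda$ restricts to some $\varpi_1+b\varpi_2$ on a component of type $G_2$.
\end{cor}

Theorem~\ref{thm-main}(1) also shows that Theorem~\ref{thm-good} fails at every bad prime.

\subsection{Outline}
Section~\ref{sec-centralizer} reduces the equality $\EC(\lambda)=\TC(\lambda)$ to a cohomology vanishing statement. The use of the regular centralizer here goes back to Ginzburg and follows \cite{YZ,AR}.

In good characteristic the vanishing comes from Frobenius splitting \cite{KLT}. Section~\ref{sec-vanishing} proves it for $e$-free tilting modules in bad characteristic. We first obtain an asymptotic bound, using Kempf's cocharacters in the manner of \cite{Te}. We then make it exact by a Frobenius descent, modelled on the Andersen--Haboush proof of Kempf vanishing and on the role of the weight $-\rho$ in \cite{BMR}.

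Section~\ref{sec-obstructed} proves Theorem~\ref{thm-main}(1) by localizing at an element of order $p$, an idea taken from Treumann's Smith theory \cite{Tre}. Section~\ref{sec-unobstructed} treats the unobstructed weights type by type.

\subsection{Conventions and standard facts}
Schubert varieties and tilting sheaves decompose as products over the components of $\Phi$; see \cite[\S3.4]{JMW2}. So we assume that $\GB$ is simple and simply connected, and that $k$ is algebraically closed. The Borel subgroup $\BB=\TB\UB$ corresponds to the \emph{positive} roots, and $\fg\supset\fb=\ft\oplus\fn$ are the Lie algebras. We normalize the invariant form so that $d_\alpha=(\alpha,\alpha)/2$ equals $1$ on short roots. The prime $p$ is \emph{special} if it equals some $d_\alpha$. If it is not, then $\fg/\fb\cong\fn^*$ as $\BB$-modules.

We use \cite{Ja} for general facts. In particular, good filtrations are preserved by tensor products and by restriction to Levi subgroups. We also need the following.

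\begin{enumerate}
\item[(F1)] Call a tilting module \emph{parity} if its perverse sheaf is a parity complex. Then $T(\lambda)$ is parity if and only if $\EC(\lambda)=\TC(\lambda)$, if and only if $\EC(\lambda)$ is perverse \cite[Proposition 3.3]{JMW2}. Minuscule modules are parity. Convolution and hyperbolic localization preserve parity complexes, so parity modules are closed under tensor products, summands and restriction to Levi subgroups \cite[Theorems 1.5 and 1.6]{JMW2}. These two theorems rest on Bott--Samelson resolutions and hold for all $p$ in the non-equivariant setting.

\item[(F2)] Let $\LB'$ be a standard Levi subgroup and let $\lambda,\mu_1,\dots,\mu_r\in\Lambda^+$. If $T_{\LB'}(\lambda)$ is a summand of $\bigotimes T_{\LB'}(\mu_i)$, then $T(\lambda)$ is a summand of $\bigotimes T(\mu_i)$ \cite[Proposition 1.5]{Do}.

\item[(F3)] Let $\LB'$ be reductive with components of type $A_n$, $n<p$, and let $x\in\Lie\LB'$ be regular nilpotent. Then $T_{\LB'}(\nu)$ is $x$-free if and only if $\nu\notin C_{\LB'}$. The characters of these modules span an ideal, which contains the Weyl characters of all $p$-singular weights. See \cite{AP,NPV}.

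\item[(F4)] Suppose that $p$ is bad and not special, and that $\GB$ is exceptional or of type $D_4$. Then $\NC_1=\{x\in\fg\mid x^{[p]}=0\}$ is the closure of the orbit of $e$, with three exceptions. For $E_7$ and $E_8$ with $p=2$ it is the closure of the orbit $4A_1$, and for $E_8$ with $p=3$ that of $2A_2+2A_1$. Its orbits have the same Bala--Carter labels as those in the corresponding closure over $\CM$. See \cite{UGA,LS}.
\end{enumerate}

\section{The regular centralizer}\label{sec-centralizer}

Let $R=\bigoplus R_m$ be the symmetric algebra of $\fg/\fb$, so that $R=k[\fb^\perp]$. Call a tilting module $T$ \emph{acyclic} if
\[
H^i(\BB,T\otimes T'\otimes R)=0\qquad\text{for all $i>0$ and all tilting modules $T'$.}
\]
Acyclic modules are closed under summands and under tensoring with tilting modules. They are closed under duality because $T^*$ is a summand of $T^*\otimes T\otimes T^*$. This section proves:

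\begin{prop}\label{prop-acyclic}
Acyclic tilting modules are parity.
\end{prop}

\subsection{The open orbit}
Let $e_i,f_i$ be Chevalley generators of $\fg$. Let $\Omega\subset\fb^\perp$ be the set of linear forms which vanish on none of the $f_i$.

\begin{lem}\label{lem-open}
The set $\Omega$ is a single $\BB$-orbit. If $\psi\in\Omega$ has scheme-theoretic stabilizer $\BB_\psi$, then evaluation $(V\otimes R)^\BB\to V^{\BB_\psi}$ is bijective for every $\GB$-module $V$.
\end{lem}

\begin{proof}
Put $\tilde\NC=\GB\times^\BB\fb^\perp$. By the Bruhat decomposition, the proper map $\tilde\NC\to\fg^*$ has one-point fibres over $\Omega$. The group $\BB$ has a dense orbit in $\fb^\perp$. For non-special $p$ this is the orbit of regular elements in $\fn\cong\fb^\perp$. For special $p$ it follows from the finiteness of the number of nilpotent coadjoint orbits \cite{Xu}. The $\UB$-orbit of a point $x$ in the dense orbit is closed and has codimension at most the rank. So it is the whole affine space of forms which agree with $x$ on the $f_i$. This proves the first claim.

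Thus $V^{\BB_\psi}$ is the space of equivariant maps $\GB\times^\BB\Omega\to V$. The map $\tilde\NC\to\Spec k[\tilde\NC]$ is proper and birational with normal target. It contracts every divisor in the complement of $\GB\times^\BB\Omega$, because the hyperplane $f_i=0$ in $\fb^\perp$ is stable under a minimal parabolic subgroup. Hence functions on $\GB\times^\BB\Omega$ extend to $\tilde\NC$.
\end{proof}

\subsection{Homology of the affine Grassmannian}
Let $S=H^*_{\TD}(\mathrm{pt})=k[\ft^*]$ and $J=\Spec H_*^{\TD}(\Gr)$. This is a group scheme over $\ft^*$, and $k[J]$ is graded free over $S$. We recall results of Yun and Zhu \cite[Lemma 2.2, \S3, \S5, Theorem 6.1]{YZ}.

The equivariant cohomology of the perverse sheaf attached to $V$ is $V\otimes S$. The cup product makes it a $J$-module, and $J$ acts through a homomorphism $J\to\BB\times\ft^*$ defined over $\ZM$. Its fibre $J_0\to\BB$ at $0$ is a closed embedding over $\ZM$. Let $\LC$ be the ample generator of the Picard group of a component of $\Gr$, with any $\TD$-linearization. Up to adding a scalar, $c_1^{\TD}(\LC)$ acts at $h\in\ft^*$ by
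\begin{equation}\label{eq-chern}
\textstyle\sum_i d_{\alpha_i}e_i-(h,\cdot),
\end{equation}
where $(h,\cdot)$ acts on the $\nu$-weight space by $(h,\nu-\nu_0)$, for a fixed weight $\nu_0$ of the component. Over $\QM$, the group $J$ is the centralizer in $\BB$ of the corresponding element of $\fb$.

Identify $\fg_\QM$ with its dual by the invariant form. Then \eqref{eq-chern} becomes $\psi-h\in\fn^\perp$, where $\psi\in\fb^\perp$ takes the value $1$ on each $f_i$ and kills the other root vectors. This expression is integral. Since $J$ is flat over $\ZM$, it fixes $\psi-h$ over $\ZM$, and so over $k$. By Lemma~\ref{lem-open}, $\BB_\psi$ is a relative complete intersection in $\BB$ over $\ZM$, and is therefore flat. It contains $J_0$ as a closed subscheme with the same generic fibre. Hence
\begin{equation}\label{eq-J0}
J_0=\BB_\psi .
\end{equation}

\begin{lem}\label{lem-split}
Let $T_1,T_2$ be tilting modules, one of which is acyclic. Then every extension of the $J$-module $T_1\otimes S$ by $T_2\otimes S$ splits.
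\end{lem}

\begin{proof}
Put $V=T_1^*\otimes T_2$, and let $d:V\otimes S\to V\otimes k[J]$ be the first differential of the Hochschild complex. An extension gives a cocycle in $V\otimes k[J]$, and splits if that cocycle is in the image of $d$. No root of the adjoint group $\GD$ is divisible by $p$. So the localization theorem shows that the extension splits over the fraction field of $S$. It therefore suffices to prove that the cokernel of $d$ is torsion free.

The kernel of $k[\fn^\perp]\to R$ is filtered, in each degree, by modules $R_m$. As $H^1(\BB,V\otimes R)=0$, every invariant in $V\otimes R$ lifts to an equivariant map $\phi:\fn^\perp\to V$. Then $h\mapsto\phi(\psi-h)$ is $J$-invariant. By Lemma~\ref{lem-open} and \eqref{eq-J0}, it follows that $\ker d$ surjects onto $V^{J_0}=\ker(d\otimes_Sk)$.

Hence $V\otimes S$ has a homogeneous basis, part of which lies in $\ker d$, while the rest has linearly independent image modulo the augmentation ideal. By the graded Nakayama lemma, the image of $d$ is a direct summand.
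\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-acyclic}]
Let $T(\lambda)$ be acyclic, and lift $\EC(\lambda)$ to an Iwahori-equivariant parity sheaf. Let $T_i$ be the tilting module corresponding to ${}^p\mathcal H^i\EC(\lambda)$. Then $T(\lambda)$ is a summand of $T_0$. Also $T_i=0$ for odd $i$, because hyperbolic localization to the torus preserves even complexes \cite[\S2.3]{JMW2}.

So the perverse spectral sequence degenerates, and the $J$-module $H^*_{\TD}(\EC(\lambda))$ is filtered by the $T_i\otimes S$. By Lemma~\ref{lem-split}, applied in both directions, it has $T(\lambda)\otimes S$ as a summand. Thus the $H^*(\Gr)$-module $H^*(\EC(\lambda))$ has a summand of dimension $\dim T(\lambda)$.

Total cohomology is fully faithful from parity complexes to $H^*(\Gr)$-modules \cite[Theorem 4.1]{AR}. So $H^*(\EC(\lambda))$ is indecomposable as a graded module, and hence as a module. Therefore $\sum\dim T_i=\dim T(\lambda)$, which means that $\EC(\lambda)=\TC(\lambda)$.
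\end{proof}

\section{A vanishing theorem}\label{sec-vanishing}

Throughout this section $\GB$ is of exceptional type and $p$ is bad. Let $\rho_s$ be the sum of the fundamental weights attached to short simple roots.

\begin{thm}\label{thm-vanishing}
\begin{enumerate}
\item If $p$ is not special, every $e$-free tilting module is acyclic.
\item If $p$ is special, $T((p-1)\rho_s)$ is acyclic.
\end{enumerate}
\end{thm}

\subsection{Good filtration dimension}
For a bounded complex $X$ of $\GB$-modules, let $\gfd X$ be the supremum of those $i$ for which $H^i(\GB,X\otimes\nabla_\lambda)\neq0$ for some induced module $\nabla_\lambda$. A module is \emph{good}, that is, has a good filtration, when $\gfd X\le0$. For finite-dimensional complexes, $\gfd X\le n$ means that $X$ is isomorphic in the derived category to a bounded complex of tilting modules in degrees at most $n$. In particular $\gfd$ is subadditive on tensor products.

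Put $E=\fg$ if $p$ is special, and $E=\fg^*$ otherwise. In the second case $E$ is an induced module. In both cases there is a $\BB$-surjection $E\to\fg/\fb$ whose kernel $E'$ has the same weights as $\fb$.

\begin{lem}\label{lem-koszul}
For a $\GB$-module $V$, we have $H^i(\BB,V\otimes R_m)=0$ if $i>\gfd(V\otimes S^nE)$ for all $n\le m$.
\end{lem}

\begin{proof}
Resolve $R_m$ by the Koszul complex, which has $\Lambda^aE'\otimes S^{m-a}E$ in degree $-a$. Each weight of $\Lambda^aE'$ is a sum of at most $a$ distinct positive roots. The line bundle of such a weight has no cohomology unless the weight is $\rho-w\rho$. In that case its cohomology is $k$, in degree $\ell(w)\le a$; see the proof of \cite[II.6.18]{Ja}. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vanishing}(2)]
Here $(\GB,p)$ is $(G_2,3)$ or $(F_4,2)$. Let $\sigma:\GB\to\GB$ be the special isogeny, and let $V$ be the simple module of dimension $7$ or $26$ whose highest weight is the highest short root. The composition factors of $\fg$ are $V$ and its twist $V^\sigma$.

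The symmetric algebra $S(V)$ is good. For $G_2$, the quadric in $\mathbb P(V)$ is a flag variety, so $S^nV/S^{n-2}V$ is induced. For $F_4$, the module $V$ is a summand of the $27$-dimensional module of $E_6$. The symmetric algebra of the latter is good, being the coordinate ring of an abelian unipotent radical in $E_7$, and it stays good over $F_4$ by \cite{vdK}.

Let $\Sigma$ be the simple module of highest weight $(p-1)\rho_s$. By Steinberg's tensor product theorem, $\Sigma$ is simple over $\ker\sigma$, and $\Sigma\otimes\Sigma^\sigma$ is the Steinberg module. Comparing dimensions gives $\Sigma=\nabla_{(p-1)\rho_s}=T((p-1)\rho_s)$. The module $\Sigma\otimes\nabla_\mu^\sigma$ has simple socle of highest weight $(p-1)\rho_s+\sigma^*\mu$. Since $(p-1)\rho_s+\rho=\sigma^*\rho$, its character is the Weyl character of that weight. So it is an induced module.

It follows that $\Sigma\otimes S(V)^\sigma\otimes S(V)$ is good, and hence so is $\Sigma\otimes S(\fg)$. Now apply Lemma~\ref{lem-koszul}.
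\end{proof}

For the rest of the section $p$ is not special.

\subsection{Nilpotent elements of small height}
A cocharacter $\tau$ defines a grading $\fg=\bigoplus\fg_m$ and a parabolic subgroup $\PB$ with Lie algebra $\fg_{\ge0}$. Write $\GB_\tau$ for its Levi factor and $\UB_\tau$ for its unipotent radical. Recall that $k[\UB_\tau]$ is a good $\GB_\tau$-module.

\begin{lem}\label{lem-orbit}
Let $x\in\NC_1$ with $e\notin\overline{\GB x}$. There is a cocharacter $\tau$ with $x\in\fg_2$ such that:
\begin{enumerate}
\item $\fg_m=0$ for $|m|>2p-2$;
\item the fibre of $\GB\times^\PB\fg_{\ge2}\to\fg$ over $x$ is one reduced point;
\item if $\BB'$ is a Borel subgroup with $x\in\Lie\BB'$, then its highest weight line in any Weyl module lies in the sum of the non-negative $\tau$-weight spaces;
\item $k[\fg_{\ge2}]$ is a good $\GB_\tau$-module.
\end{enumerate}
\end{lem}

\begin{proof}
For $x=0$ take $\tau$ trivial. Otherwise, by (F4), $x$ is distinguished in a Levi subgroup $\LB'$, and its components are regular in type $A_n$ with $n<p$, or of type $D_4(a_1)$ with $p=5$. So $x$ is the image of the raising operator under a homomorphism $\mathrm{SL}_2\to\LB'$. On the natural modules this homomorphism is given by $S^n(k^2)$, respectively $S^4(k^2)\oplus S^2(k^2)$. Let $\tau$ be its restriction to the diagonal torus.

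(1) The grading is given by the weighted Dynkin diagram attached to the label of $x$. Among the labels in (F4), the highest root has weight $2p-1$ for $e$ and for the three larger orbits named there. It has weight at most $2p-2$ for all others.

(2) Since $p$ is good for $\LB'$, the cocharacter $\tau$ is optimal for $x$ in $\LB'$ \cite{Pr}. It is then optimal in $\GB$, because $\LB'$ is the centralizer of a torus fixing $x$. That is, $\tau$ has minimal norm among the rational cocharacters for which $x\in\fg_{\ge2}$. All such minimizers define the same parabolic subgroup \cite{Ke}, so the fibre is one point.

To see that it is reduced, we show that $x$ acts injectively on $\fg_{<0}$. Tilting $\LB'$-modules restrict to tilting $\mathrm{SL}_2$-modules, because the fundamental ones become summands of tensor powers of modules with weights less than $p$. The Weyl module $\fg$ embeds in the tilting module with the same highest weight. So it embeds in a sum of $\mathrm{SL}_2$-modules $T(m)$ with $m\le2p-2$. For $m<p$, the kernel of $x$ on $T(m)$ is the highest weight line. For $m\ge p$ the module is $x$-free, so the kernel is the image of $x^{p-1}$. In both cases it has no negative weights.

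(3) Replace $\BB'$ by its limit under $\tau(t)$ as $t\to0$. This replaces the line by its lowest component and keeps $x$ in $\Lie\BB'$. Now $\tau$ lies in a maximal torus of $\BB'$. If $\mu$ is a $\BB'$-dominant cocharacter of that torus and $\epsilon>0$, then $x$ has weights at least $2$ for $\tau+\epsilon\mu$. Minimality gives $(\tau,\mu)\ge0$, which is the claim.

(4) Fix $m\ge2$. The roots of weight divisible by $m$ form a reductive subgroup with Levi subgroup $\GB_\tau$. The corresponding unipotent radical $\UB'$ has Lie algebra $\fg_m\oplus\fg_{2m}\oplus\cdots$, with fewer than $p$ terms by (1). So the Campbell--Hausdorff formula is $p$-integral, and gives a $\GB_\tau$-equivariant isomorphism $\UB'\cong\Lie\UB'$. Hence $k[\fg_m]$ is a summand of the good module $k[\UB']$. Take the tensor product over $m$.
\end{proof}

\subsection{Frobenius twists}
Fix a non-zero $e$-free tilting module $T$, and put $\gamma(X)=\gfd(T\otimes X)$. We write $X^{(1)}$ for the Frobenius twist, and $\GB_1,\BB_1$ for the Frobenius kernels.

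\begin{prop}\label{prop-twist}
There is a constant $C$ with the following property. If $X$ is good and each weight of $X$ is a sum of at most $m$ roots, then $\gamma(X^{(1)})\le(2p-2)m+C$.
\end{prop}

\begin{proof}
Let $A=\bigoplus_{\lambda\in\Lambda^+}\ind_\BB^\GB k_{-\lambda}=k[\GB/\UB]$. The variety $Y=\Spec A$ lies in the sum of the fundamental Weyl modules. Its points are the tuples of vectors lying on the highest weight lines of a common Borel subgroup $\BB'$. Let $I\subset\fg\times Y$ be the closed set of pairs $(x,y)$ for which $\BB'$ can be chosen with $x\in\Lie\BB'$.

\medskip
\emph{Claim.} Let $Z\subset\NC_1$ be closed and $\GB$-stable, with $e\notin Z$. Let $N=\bigoplus N_n$ be a finitely generated $\GB$-equivariant $k[\fg]\otimes A$-module, graded compatibly with the degree in $k[\fg]$, and supported on $I\cap(Z\times Y)$. Then there is a constant $C$ such that, for all $X$ and $m$ as above,
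\[
H^i(\GB,N_n\otimes X)=0\qquad\text{if }i+2n>(2p-2)m+C .
\]

We use induction on the number of orbits in $Z$. After filtering $N$ we may assume that it is a module over $k[Z]\otimes A$. Let $O=\GB x$ be open in $Z$, and take $\tau$ from Lemma~\ref{lem-orbit}. Let $N'$ be the quotient of $N\otimes_{k[\fg]}k[\fg_{\ge2}]$ by the sections supported over $Z\setminus O$.

By part (2) of the lemma, $\GB\times^\PB\fg_{\ge2}\to\fg$ restricts to an isomorphism over $O$. So the cohomology modules of the cone of $N\to R\ind_\PB^\GB N'$ are finitely generated and supported on $I\cap((Z\setminus O)\times Y)$. The induction hypothesis applies to them. It remains to bound $H^i(\PB,N'_n\otimes X)$.

We have $O\cap\fg_{\ge2}=\PB x$. By part (3), the functions on $Y$ of positive $\tau$-weight vanish on the support of $N'$, and so act nilpotently. The generators of $k[\fg_{\ge2}]$ have weight at most $-2$. Hence the $\tau$-weights of $N'_n$ are at most $C_1-2n$, for a constant $C_1$.

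By part (4), the algebra $k[\fg_{\ge2}]\otimes A$ is good over $\GB_\tau$. Therefore $N'$ has finite good filtration dimension $C_2$ over $\GB_\tau$. This follows from finite generation of cohomology \cite{TvdK}, applied after tensoring with the analogue of $A$ for $\GB_\tau$.

Let $\mathfrak m\subset k[\UB_\tau]$ be the augmentation ideal. It is good over $\GB_\tau$ and has negative $\tau$-weights. By the normalized cochain complex of $\UB_\tau$, the group $H^i(\PB,N'_n\otimes X)$ is built from subquotients of
\[
H^a(\GB_\tau,\,N'_n\otimes X\otimes\mathfrak m^{\otimes b}),\qquad a+b=i.
\]
Such a term vanishes unless $a\le C_2$ and the central cocharacter $\tau$ has weight zero somewhere in the coefficients. By part (1), the second condition forces $b\le C_1-2n+(2p-2)m$. This proves the claim.

\medskip
Let $Z$ be the support variety of $T$, consisting of $0$ and those $x\in\NC_1$ for which $T$ is not $x$-free. It does not contain $e$. For a restricted weight $\lambda_0$, consider $Q=H^*(\BB_1,T\otimes k_{-\lambda_0})^{(-1)}$. It is a finitely generated $\BB$-equivariant module over $k[\fb]$, whose generators act in cohomological degree $2$, and it is supported on $Z\cap\fb$ \cite{FP}. Since $\GB/\BB$ is proper, the even and odd parts of
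\[
\bigoplus_{\lambda_1\in\Lambda^+}R^q\ind_\BB^\GB(Q\otimes k_{-\lambda_1})
\]
satisfy the hypotheses of the claim. Only finitely many pairs $(\lambda_0,q)$ occur. For $\lambda=\lambda_0+p\lambda_1$, the spectral sequence
\[
H^i(\BB,Q^l\otimes k_{-\lambda_1}\otimes X)\Rightarrow H^{i+l}(\GB,T\otimes\ind_\BB^\GB k_{-\lambda}\otimes X^{(1)})
\]
now gives the result.
\end{proof}

\subsection{Symmetric powers}
Let $K$ be the kernel of $\GB[[u]]\to\GB$. Loop rotation gives a grading $k[K]=\bigoplus F_n$ with finite-dimensional pieces.

\begin{lem}\label{lem-loop}
Each $F_n$ is a good $\GB$-module.
\end{lem}

\begin{proof}
Let $\mathbf X$ be a spherical Schubert variety in the affine Grassmannian of $\GB$ over $k$. It has a $\BB$-canonical Frobenius splitting; see \cite[\S5]{KS}. By Mathieu's theorem \cite[Theorem 4.2.13]{BK}, the sections of any equivariant line bundle on $\mathbf X$ form a good module.

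Let $\mathbf X^\circ$ be its intersection with the big cell $\ker(\GB[u]\to\GB)$, where $u$ is the inverse loop variable. This is the non-vanishing locus of an invariant section of an ample line bundle, so $k[\mathbf X^\circ]$ is good. The varieties $\mathbf X^\circ$ are closed in $K$ and stable under rotation. Their union is dense, because $\GB(k[u])$ surjects onto every $\GB(k[u]/u^r)$. Hence $F_n$ is a graded piece of $k[\mathbf X^\circ]$ when $\mathbf X$ is large.
\end{proof}

Write $S^n=S^n(\fg^*)$ and $\Lambda^n=\Lambda^n(\fg^*)$. The exact Koszul complexes
\begin{equation}\label{eq-koszul}
0\to\Lambda^n\to\Lambda^{n-1}\otimes S^1\to\dots\to S^n\to0
\end{equation}
show that $S^n$ is an iterated extension of tensor products of at most $n$ complexes $\Lambda^i[i-1]$. So, with $\Xi=\bigoplus_{i\ge1}\Lambda^i[i-1]$, we have for any $\GB$-module $V$
\begin{equation}\label{eq-xi}
\gfd(V\otimes S^n)\le\max_{N\le n}\gfd(V\otimes\Xi^{\otimes N}).
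\end{equation}

\begin{prop}\label{prop-sublinear}
We have $\gamma(S^n)=o(n)$ as $n\to\infty$.
\end{prop}

\begin{proof}
Since $T$ is a summand of $T\otimes T^*\otimes T$, the function $\gamma$ is subadditive on tensor products. So for finite-dimensional complexes we may define
\[
g(X)=\lim_{N\to\infty}\gamma(X^{\otimes N})/N<\infty .
\]
Then $g$ is subadditive, does not increase on passing to a summand, and satisfies $g(X[1])=g(X)-1$. If $X$ is an extension of $X'$ and $X''$, then $X^{\otimes N}$ is an iterated extension of complexes $X'^{\otimes a}\otimes X''^{\otimes N-a}$. Hence $g(X)\le\max(g(X'),g(X''))$.

\emph{Step 1: $g((S^n)^{(1)})\le(2p-2)n$.} Filter $F_n$ by powers of the ideal of the identity. The smallest piece is $S^n$. The quotient $F_n/S^n$ is filtered by modules $\bigotimes_iS^{a_i}$ with $\sum ia_i=n$ and $\sum a_i<n$. By induction,
\[
g((F_n/S^n)^{(1)})\le(2p-2)(n-1).
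\]
The weights of $F_n$ are sums of at most $n$ roots. So Lemma~\ref{lem-loop} and Proposition~\ref{prop-twist}, applied to tensor powers, give $g(F_n^{(1)})\le(2p-2)n$. Since $S^n$ is an extension of $F_n$ and $(F_n/S^n)[-1]$, and $1\le2p-2$, the step follows.

\emph{Step 2: $g(S^m)\le0$.} This holds for $m\le1$. If $p\nmid m$, then $S^m$ is a summand of $S^{m-1}\otimes S^1$, and we use induction. If $m=pn$, we use Troesch's exact complex \cite{Tro}, recalled in \cite[Theorem 3.1]{To}:
\[
0\to(S^n)^{(1)}\to C^0\to\dots\to C^{(2p-2)n}\to0 .
\]
Here $C^{2r}$ and $C^{2r+1}$ are the sums of the modules $S^{a_0}\otimes\dots\otimes S^{a_{p-1}}$ with $\sum a_i=m$ and with $\sum ia_i$ equal to $pr$ and $pr+1$, respectively. The last term is $S^m$. The other copies of $S^m$ occur in even degrees, and all remaining summands have $g\le0$ by induction. Expressing the last term through the others and using Step 1, we get $g(S^m)\le\max(0,g(S^m)-1)$. Thus $g(S^m)\le0$.

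\emph{Step 3.} By Step 2, \eqref{eq-koszul} and induction, $g(\Lambda^i)\le i-1$ for $i\ge1$. So $g(\Xi)\le0$, and \eqref{eq-xi} completes the proof.
\end{proof}

\subsection{Frobenius descent}
Let $\St_r$ be the $r$-th Steinberg module and $\St=\St_1$. Recall that $V\mapsto\St\otimes V^{(1)}$ and $V\mapsto\Hom_{\GB_1}(\St,V)^{(-1)}$ preserve tilting modules \cite[II.10.5, E.9]{Ja}.

\begin{lem}\label{lem-descent}
Let $T$ be an $e$-free tilting module. If $\St\otimes T^{(1)}$ is acyclic, then so is $T$.
\end{lem}

\begin{proof}
As $\St$ is a summand of $\St^{\otimes3}$, the hypotheses pass to $T\otimes T'$ for any tilting $T'$. So it suffices to show that $H^i(\BB,T\otimes R)=0$ for $i>0$. Consider the $\BB$-module
\[
M=\bigl(U(\fg)\otimes_{U(\fb)}k_{(p-1)\rho}\bigr)\otimes k_{-(p-1)\rho}.
\]
Its PBW filtration has associated graded module $R$. The $p$-centre of $U(\fg)$ makes it a free $R^{(1)}$-module with fibre $\St\otimes k_{-(p-1)\rho}$ at the origin. This gives a second, decreasing, filtration, with layers $\St\otimes k_{-(p-1)\rho}\otimes R_m^{(1)}$.

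For a finite-dimensional $\GB$-module $V$ put $\Theta(V)=\Hom_{\GB_1}(\St,\St\otimes V)^{(-1)}$. The module $\St=\ind_\BB^{\GB_1\BB}k_{-(p-1)\rho}$ is self-dual and injective over $\BB_1$. Hence
\begin{equation}\label{eq-layer}
H^*\bigl(\BB,V\otimes T^{(1)}\otimes\St\otimes k_{-(p-1)\rho}\otimes R_m^{(1)}\bigr)=H^*(\BB,\Theta(V)\otimes T\otimes R_m).
\end{equation}
A module with no weight in $\NM\Phi^+$ has no $\BB$-cohomology, so a sufficiently deep step of the second filtration contributes nothing. Since $\Theta(k)=k$, the $\BB_1$-invariants of $M$ are the copy of $R^{(1)}$ generated by the highest weight vector. This gives
\[
H^i(\BB,T\otimes R)=H^i(\BB,T^{(1)}\otimes M).
\]

Let $D$ be the kernel of the evaluation map $\St\otimes\St\to k$. This map splits after tensoring with $\St$, so every $\St\otimes D^{\otimes N}$ is tilting. Tensor the sequences
\[
0\to D^{\otimes N+1}\to\St\otimes\St\otimes D^{\otimes N}\to D^{\otimes N}\to0
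\]
with $T^{(1)}\otimes M$. The middle terms have no higher cohomology, by the hypothesis and the PBW filtration. So for $i>0$ and all $N$,
\[
H^i(\BB,T\otimes R)=H^{i+N}(\BB,D^{\otimes N}\otimes T^{(1)}\otimes M).
\]

Compute the right side by \eqref{eq-layer}. The module $\Theta(D^{\otimes N})$ is tilting, and its weights have height $O(N)$. So only layers with $m=O(N)$ contribute. By Lemma~\ref{lem-koszul} and Proposition~\ref{prop-sublinear}, they contribute only in degrees $o(N)$. Taking $N$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vanishing}(1)]
For large $r$, Kempf vanishing shows that the finitely many modules $\St_r\otimes\Lambda^i$ are good. By subadditivity and \eqref{eq-xi}, every $\St_r\otimes S^n$ is good. So $\St_r$ is acyclic by Lemma~\ref{lem-koszul}.

Put $T_r=\St_r\otimes T^{(r)}$. These are $e$-free tilting modules with $T_0=T$ and $T_{r+1}=\St\otimes T_r^{(1)}$. For large $r$, the module $T_r$ is acyclic, being a summand of $\St_r\otimes\St_r\otimes T_r$. Apply Lemma~\ref{lem-descent} $r$ times.
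\end{proof}

\section{Obstructed weights}\label{sec-obstructed}

We now prove Theorem~\ref{thm-main}(1). If $w\lambda$ is $\MB$-dominant, then it is a maximal weight of $T(\lambda)|_\MB$, so $T_\MB(w\lambda)$ is a summand. By (F1) we may therefore assume that $\GB=\MB$ and that $\lambda$ is a non-zero dominant weight in $C_\LB$. Suppose, for a contradiction, that $T=T(\lambda)$ is parity.

\subsection{Localization at an element of order $p$}
Let $s=\varpi_j(\exp(2\pi i/p))\in\TD$, and let $h\in\ft^*$ be the reduction of $\varpi_j$. Let $\HD$ be the connected centralizer of $s$, so that $\Gr^s=\Gr_{\HD}$. Its dual group $\HB$ has maximal torus $\TB$, and its roots are those $\alpha$ with $p\mid\langle\varpi_j,\alpha^\vee\rangle$. In the order of Table~\ref{table}, its type is
\[
2A_1,\quad2A_1,\quad4A_1,\quad A_2,\quad2A_2,\quad3A_2,\quad2A_4 .
\]
Thus $\HB$ is semisimple, $C_\HB=\{0\}$, and $\LB$ is also a standard Levi subgroup of $\HB$.

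Let $e'$ be the nilpotent part of the operator \eqref{eq-chern} on $T$ at the point $h$.

\begin{lem}\label{lem-smith}
There is a tilting $\HB$-module $T'$ with the same character as $T$, on which a regular nilpotent element of $\Lie\HB$ has the same Jordan type as $e'$.
\end{lem}

\begin{proof}
Let $X=\overline{\Gr^\lambda}$ and let $f:\Bs\to X$ be a generalized Bott--Samelson resolution. Being parity, $\TC(\lambda)$ is a shift of an Iwahori-equivariant summand of $f_*\underline k$.

The fixed locus $\Bs^s$ is smooth and projective, and $f^s:\Bs^s\to\Gr_{\HD}$ is $\HD(\OC)$-equivariant. For each fixed point $t^\nu$, choose a generic cocharacter of $\TD\times\CM^*$ which is repelling at $t^\nu$, as in \cite[\S2.3]{JMW2}. The fibre of $f^s$ over $t^\nu$ is then a union of Bia{\l}ynicki-Birula cells. So $f^s_*\underline k$ has even stalks, and even costalks by duality. As $\HB$ is of type $A$, it is $\TD$-equivariantly a sum of shifts of sheaves $\TC_\HB(\mu)$.

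Let $\HM$ denote $\TD$-equivariant cohomology completed at $h$. The localization theorem gives $\HM(X)=\HM(X^s)$ and $\HM(\Bs)=\HM(\Bs^s)$. So the $\HM(X^s)$-module $\HM(\TC(\lambda))$ is a summand of a sum of modules $\HM(\TC_\HB(\mu))$.

The torus acts on $X^s$ through $\TD/\langle s\rangle$, whose characters vanish at $h$. Hence the fibre of $\HM(\TC_\HB(\mu))$ at $h$ is the non-equivariant $H^*(X^s)$-module $H^*(\TC_\HB(\mu))$. It is indecomposable by \cite[Theorem 4.1]{AR}. By the Krull--Schmidt theorem,
\[
\textstyle\HM(\TC(\lambda))\cong\bigoplus_i\HM(\TC_\HB(\mu_i))
\]
for some weights $\mu_i$. Put $T'=\bigoplus T_\HB(\mu_i)$.

Over the fraction field both sides decompose according to the points $t^\nu$, and the dimensions of the pieces are the weight multiplicities \cite[Remark 3.4]{YZ}. So the characters agree. Finally, compare the actions of $c_1^{\TD}(\LC)$ on the fibres at $h$. On $T_\HB(\mu_i)$ it acts as a scalar plus $\sum d_\beta e_\beta$, summed over the simple roots of $\HB$. In all seven cases these $d_\beta$ are prime to $p$, so the sum is regular nilpotent.
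\end{proof}

\subsection{Counting Jordan blocks}
For a nilpotent operator $x$ on $T$ with $x^p=0$, let
\[
n(x)=\dim T-p\operatorname{rk}(x^{p-1}),
\]
the total size of its Jordan blocks of size less than $p$. Let $m$ be the number of trivial summands of $T'$. By Lemma~\ref{lem-smith} and (F3), $e'^p=0$ and $n(e')=m$.

We claim that $n(e)\le n(e')$. If $p$ is special, then $d_{\alpha_j}=p$, so $(h,\cdot)$ vanishes and $e'=e_1$ is conjugate to $e$. Otherwise, \eqref{eq-chern} is the action of an element of $\Lie(\BB\rtimes\mathbb G_m)$, where $\mathbb G_m$ grades by the coefficient of $\alpha_j$. So its nilpotent part $e'$ comes from $\fn$. The kernel of $\fg$ on $T$ is central, so $e'\in\NC_1$. By (F4), $e'\in\overline{\GB e}$, and the claim follows by semicontinuity of rank.

On the other hand, $T|_\LB$ and $T'|_\LB$ are tilting with the same character, so they are isomorphic. The module $T'$ has the summand $k^m\oplus T_\HB(\lambda)$. So $T|_\LB$ has the summand $k^m\oplus T_\LB(\lambda)$. Since $\lambda\in C_\LB$, (F3) gives $n(e)>m$. This contradiction proves Theorem~\ref{thm-main}(1). \qed

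\section{Unobstructed weights}\label{sec-unobstructed}

This section proves Theorem~\ref{thm-main}(2) and Theorem~\ref{thm-E8}. By Theorem~\ref{thm-good} we may assume that $p$ is bad.

\subsection{Types $B_n$, $C_n$ and $D_n$}\label{subsec-classical}
Here $p=2$. Write $\lambda=(\lambda_1,\dots,\lambda_n)$, and let $V$ be the natural module.

In types $C_n$ and $D_n$, the module $V$ is minuscule. If $\lambda$ is a partition of $r$ with distinct non-zero parts, then $T_{\mathrm{GL}_n}(\lambda)$ is a summand of $(k^n)^{\otimes r}$ by Schur--Weyl duality. By (F2), $T(\lambda)$ is a summand of $V^{\otimes r}$, and so is parity. In type $C_n$ every other weight has two coordinates $(b,b)$ with $b\ne0$, and is obstructed.

In type $B_n$ let $\Sigma$ be the spin module, and in type $D_n$ the sum of the half-spin modules.

\begin{lem}
Each $\Sigma\otimes\Lambda^iV$ is tilting.
\end{lem}

\begin{proof}
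By the tensor identity, $\nabla_{\varpi_n}\otimes\Lambda^iV$ is the derived induction of $k_{\varpi_n}\otimes\Lambda^iV$ from a parabolic subgroup with Levi factor of type $A_{n-1}$. Over this subgroup, $\Lambda^iV$ is filtered by modules $\Lambda^a(k^n)\otimes\Lambda^b(k^n)^*$. So $k_{\varpi_n}\otimes\Lambda^iV$ is filtered by induced modules of the Levi factor, with highest weights
\[
(\tfrac32,\dots,\tfrac32,\tfrac12,\dots,\tfrac12,-\tfrac12,\dots,-\tfrac12).
\]
Such a weight is dominant or pairs to $-1$ with $\alpha_n^\vee$. By Kempf vanishing, $\nabla_{\varpi_n}\otimes\Lambda^iV$ is good. The same argument applies to $V^*$ and to the other half-spin module.
\end{proof}

The module $\Sigma\otimes\Sigma$ is the Clifford algebra of $V$ in type $D_n$, and its even part in type $B_n$. So it is filtered by exterior powers of $V$. Every fundamental weight other than the spin weights is the highest weight of one of them. By the lemma, the filtration splits after tensoring with $\Sigma$. Iterating, we see that $T(\lambda)$ is a summand of a tensor power of $\Sigma$ whenever $\lambda$ is the sum of a spin weight and a dominant weight. Such a module is parity.

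This covers $\lambda_n>0$ in type $B_n$, where all other non-zero weights are obstructed. In type $D_n$ it covers $\lambda_{n-1}>0$. The remaining weights of $D_n$ are partitions with two zero coordinates. Either their non-zero parts are distinct, which was treated above, or they have four coordinates $(b,b,0,0)$ with $b\neq0$ and are obstructed.

\subsection{Types $G_2$ and $F_4$ with $p$ special}
By Theorem~\ref{thm-vanishing}(2) and Proposition~\ref{prop-acyclic}, $T(\lambda)$ is parity for $\lambda\in(p-1)\rho_s+\Lambda^+$. For $G_2$, the other weights are those of Table~\ref{table}. For $F_4$, any other weight is orthogonal to a short root. The subsystems of type $C_2$ containing that root span the whole space, so the weight is zero or obstructed.

\subsection{Free modules in the exceptional types}
From now on $p$ is not special. Put $c(\lambda)=(\lambda,\lambda+2\rho)/2$, so that $c(\lambda+\mu)=c(\lambda)+c(\mu)+(\lambda,\mu)$.

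\begin{lem}\label{lem-casimir}
If $T(\lambda)$ is not $e$-free, there is a weight $\nu\in C_\LB\cap(\lambda+\ZM\Phi)$ with $c(\nu)\equiv c(\lambda)\pmod p$.
\end{lem}

\begin{proof}
Work in the character ring of $\LB$ modulo the ideal of (F3). The image of $T(\lambda)$ is non-zero, and hence so is that of one of its Weyl characters $\chi(\mu)$. The product $\prod_{\alpha\in\Phi^+\setminus\Phi_\LB}(1-\exp(-\alpha))$ is not a zero divisor, since its leading term for the grading by central characters of $\LB$ is $1$. By Weyl's formula, its product with $\chi(\mu)$ is a signed sum of characters $\chi_\LB(w\cdot\mu)$. So some $w\cdot\mu$ is $p$-regular for $\LB$. By the linkage principle, the orbit of $\lambda$ under the affine Weyl group meets $C_\LB$. The function $c$ is constant modulo $p$ on that orbit.
\end{proof}

\begin{prop}\label{prop-free}
Let $\GB$ be exceptional or of type $D_4$, and exclude $E_8$ with $p=2$. For $\lambda\in\Lambda^+$, either $T(\lambda)$ is $e$-free, or $\lambda\in C_{\LB'}$ for a standard Levi subgroup $\LB'$ conjugate to $\LB$.
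\end{prop}

\begin{proof}
Write $\lambda=\sum a_i\varpi_i$. We abbreviate $\varpi_1+\varpi_2+\varpi_5$ to $[125]$, and so on. Call $\mu$ \emph{free} if $T(\mu)$ is $e$-free. Then all of $\mu+\Lambda^+$ is free.

\smallskip\noindent\emph{Type $G_2$, $p=2$.}
The module $T(\varpi_1)$ has dimension $8$, and restricts to $T(2)\oplus T(1)^2$ on the derived group of $\LB$. So $\varpi_1$ is free. If $a_1=0$, then $\lambda\in C_\LB$.

\smallskip\noindent\emph{Type $F_4$, $p=3$.}
The module $T(\varpi_4)$ has dimension $27$. On the factor $\tilde A_2$, with natural module $U$, it restricts to $(U\otimes U^*)\oplus U^3\oplus(U^*)^3$. So $\varpi_4$ is free, and so is $\varpi_3=2\varpi_4-\alpha_4$ by (F2). We have $c\equiv0$ on $C_\LB$, whereas $c(2\varpi_1)=40$. So $2\varpi_1$ is free. The remaining weights lie in $C_\LB$.

\smallskip\noindent\emph{Type $E_8$, $p=5$.}
The values $c(\varpi_i)$ are $48,72,98,150,120,90,60,30$. Since $5$ divides $(\varpi_5,\varpi_i)$ for $i\ge5$, we have $c\equiv0$ on $C_\LB$. So $\varpi_1,\varpi_2,\varpi_3$ are free, and so is $\varpi_4=2\varpi_2-\alpha_2$ by (F2). For $6\le i\le i'\le8$, the products $(\varpi_i,\varpi_{i'})$ are $12,8,4,6,3,2$. So each $[ii']$ is free. The remaining weights lie in $C_\LB$.

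\smallskip\noindent\emph{Type $E_8$, $p=3$.}
A weight in $C_\LB$ has the form $\epsilon\varpi_2+x\varpi_4+y\varpi_7+z\varpi_8$ with $\epsilon\in\{0,1\}$, and satisfies $c\equiv z(z-1)\not\equiv1$. So the following weights are free:
\[
\begin{array}{c|ccccccc}
\mu&[11]&[14]&[17]&[34]&[37]&[57]&[68]\\
c(\mu)&100&208&112&268&166&190&124\\ \hline
\mu&[125]&[128]&[235]&[238]&[2255]&[2258]&[2288]\\
c(\mu)&265&160&328&217&460&337&226
\end{array}
\]
By (F2), $[67]=[68]+\varpi_8-\alpha_8$ is free as well. Suppose that $\lambda-\mu$ is dominant for none of these fifteen weights $\mu$. We find $\LB'$, and name it by the components of its diagram.

If $a_1+a_3>0$, then $a_4=a_7=0$ and $a_1\le1$. When $a_2>0$ we have $a_5=a_8=0$, and take $45|78|1$. When $a_2=0$ we use $a_6a_8=0$, and take $24|67|1$ or $24|78|1$.

Now let $a_1=a_3=0$. Excluding $[57]$, $[67]$ and $[68]$ forces $\lambda$ to vanish on one of the edges $56$, $67$, $78$. When $a_2\le1$, take that edge together with $13$ and $2$. When $a_2\ge2$ we have $a_5+a_8\le1$, and take $13|56|8$ or $13|78|5$.

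\smallskip\noindent\emph{Type $E_7$, $p=2$.}
The lattice $C_\LB\cap\ZM\Phi$ is spanned by $\varpi_1,\varpi_4,\varpi_6,2\varpi_7$. Their inner products are even and their values of $c$ are $18,54,28,30$. So $c$ is even on this lattice. The weights
\[
[13],\ [125],\ [127],\ [245],\ [247],\ [267],\ [567]
\]
lie in $\ZM\Phi$ and have $c=57,95,63,141,105,75,93$. So they are free. The standard conjugates of $\LB$ have the node sets
\[
125,\ 126,\ 127,\ 146,\ 147,\ 157,\ 235,\ 236,\ 237,\ 357.
\]
A set of nodes meeting all ten contains the support of one of the seven free weights.

\smallskip\noindent\emph{The other types.}
These are $D_4,E_6\subset E_7$ for $p=2$, and $E_6,E_7\subset E_8$ for $p=3$. Extend $\lambda$ to the larger diagram by giving it the coordinate $p$ at each new node. If the extension is free, so is $\lambda$. Otherwise we obtain a subgroup $\LB'$, which must avoid the new nodes. In each of the four smaller groups, all standard Levi subgroups of the type of $\LB$ are conjugate.
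\end{proof}

\subsection{Weights vanishing on the critical subdiagram}
Let $\GB$ be exceptional, still excluding $E_8$ with $p=2$, and let $\lambda$ be unobstructed. If $T(\lambda)$ is $e$-free, it is parity by Theorem~\ref{thm-vanishing} and Proposition~\ref{prop-acyclic}. Otherwise Proposition~\ref{prop-free} shows that $\lambda$ is orthogonal to a conjugate of the root system of $\MB$. Being dominant, it then vanishes on the critical subdiagram.

If $\GB=\MB$, then $\lambda=0$. For $E_6$ with $p=2$ and for $E_7$ with $p=3$, the weight $\lambda$ is a sum of minuscule weights, so $T(\lambda)$ is parity. Two cases remain, and we may assume that $\lambda\ne0$.

\smallskip\noindent\emph{Type $E_7$, $p=2$.}
Here $\lambda=a\varpi_1+b\varpi_6+d\varpi_7$. If $d=b=0$, then $\lambda$ is a multiple of a root, and is obstructed. If $d=0<b$, then $\lambda$ vanishes on the nodes $357$, while $\alpha_7$ lies in no subsystem $D_4$ orthogonal to $\lambda$. So again $\lambda$ is obstructed. Thus $d>0$.

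On the subdiagram $D_6$, the weight $\varpi_7$ gives the natural module $V$, and $\lambda$ gives the partition $(b+d,b)$. Put $r=2a+2b+d$. Then $r\varpi_7-\lambda$ is in the root lattice of $D_6$. By \S\ref{subsec-classical}, the tilting module of the partition is a summand of $V^{\otimes2b+d}$. It is then a summand of $V^{\otimes r}$, as $V$ is a summand of $V^{\otimes3}$. By (F2), $T(\lambda)$ is a summand of $T(\varpi_7)^{\otimes r}$, and is parity.

\smallskip\noindent\emph{Type $E_8$, $p=3$.}
Here $\lambda=a\varpi_8+b\varpi_7=(a+2b)\varpi_8-b\alpha_8$. If $a\le1$, the subgroup $13|56|8$ shows in the same way that $\lambda$ is obstructed. So $a\ge2$.

For $\mathrm{SL}_2$ we have $T(3)=T(2)\otimes T(1)$, and $T(2)$ is a summand of $T(2)^{\otimes2}$. Hence $T(a)$ is a summand of a product of copies of $T(2)$ and $T(3)$ with highest weight $a+2b$. By (F2), the following proposition completes the proof of Theorem~\ref{thm-main}.

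\begin{prop}
For $E_8$ in characteristic $3$, the modules $T(2\varpi_8)$ and $T(3\varpi_8)$ are parity.
\end{prop}

\begin{proof}
The module $\fg=T(\varpi_8)$ is simple and self-dual. Let $\VC$ be its perverse sheaf, and let $\delta=\TC(0)$. Morphisms are taken in the non-equivariant derived category, on which equivariant complexes act on the right by convolution.

\emph{Step 1: morphisms of odd degree.} By \cite{Ju}, the $3$-local cohomology of the minimal nilpotent orbit of $E_8$ below degree $58$ is free of rank one in degrees $0,12,20,24,32,36,44,56$. It is $\ZM/3$ in degrees $40$ and $52$, and zero otherwise. This computes the stalk of the integral standard sheaf, which reduces to $\VC$ by \cite[Proposition 8.1]{MV}. So $\Hom(\VC,\delta[n])\ne0$ only for
\[
n\in\{2,6,7,14,18,19,22,26,34,38,46,58\}.
\]
A morphism $\VC\to\VC[n]$ of odd degree vanishes on the open orbit, and so factors through a sum of shifts of $\delta$. By adjunction, every morphism $\VC\star\VC\to\delta[n]$ of odd degree is a sum of morphisms
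\begin{equation}\label{eq-uv}
v\circ(u\star\id),\qquad u,v\in\Hom^\bullet(\VC,\delta).
\end{equation}
Neither $7$ nor $19$ is a sum of two numbers in the list. So if $\beta:\VC\star\VC\to\VC$ is the Lie bracket, then $u\circ\beta=0$ for every $u$ of odd degree.

\emph{Step 2: the Casimir operator.} Let $T=T(\mu)$, with sheaf $\TC$ and action map $a:\fg\otimes T\to T$. Let $\omega=\sum x_i\otimes x^i$ act on $\fg\otimes T$, for dual bases $x_i,x^i$ of $\fg$. Writing $a^*$ and $\beta^*$ for the corresponding coaction maps, we have
\[
\omega=\pm(\beta\otimes1)(1\otimes a^*)=\pm(1\otimes a)(\beta^*\otimes1).
\]
Let $\XC\subset\VC\star\TC$ be the sum of the block components on which $c\not\equiv c(\mu)$. Since $c(\varpi_8)\equiv0$, the operator $\omega$ is invertible on $\XC$. By Step 1 and the first formula for $\omega$,
\begin{equation}\label{eq-odd}
(u\star\id)|_\XC=0\qquad\text{for all $u$ of odd degree.}
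\end{equation}

Suppose that $T=\fg$, so that $a=\beta$. If $v$ has odd degree, then
\[
v\circ(u\star\id)\circ(\id\star\beta)=v\circ\beta\circ(u\star\id\star\id)=0 .
\]
By the second formula for $\omega$, the morphism \eqref{eq-uv} vanishes on $\XC$ in this case too. So for $T=\fg$,
\begin{equation}\label{eq-stalk}
\Hom(\XC,\delta[n])=0\qquad\text{for all odd $n$.}
\end{equation}

\emph{Step 3: lifting.} Let $\BC$ be the self-dual direct image of the constant sheaf on a Bott--Samelson resolution of $\overline{\Gr^{\varpi_8}}$. It is equivariant and parity. Put $\BC_-={}^p\tau_{\le0}\BC$, $\BC_0={}^p\mathcal H^0\BC$ and $\AC={}^p\tau_{<0}\BC$. Then $\VC$ is a summand of $\BC_0$, and $\AC$ is non-equivariantly a sum of even shifts of $\delta$. Let $\partial:\VC\to\AC[1]$ be the connecting morphism.

By \eqref{eq-odd}, $\partial\star\id$ vanishes on $\XC$. So the inclusion of $\XC$ in $\BC_0\star\TC$ lifts to $\BC_-\star\TC$. By Verdier duality, the projection onto $\XC$ extends to $({}^p\tau_{\ge0}\BC)\star\TC$. Hence $\XC$ is a summand of $\BC\star\TC$.

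Now take $T=\fg$. The obstruction to lifting further, to $\BC_-\star\BC_-$, lies in $\Hom(\XC,\BC_-\star\AC[1])$. Its image in $\Hom(\XC,\BC_0\star\AC[1])$ is the restriction of $\id\star\partial$. Fusion gives an isomorphism $\VC\star\FC\cong\FC\star\VC$, natural in the equivariant complex $\FC$ \cite{Ga}. It identifies $\id\star\partial$ with $\partial\star\id$, up to an automorphism of $\VC\star\VC$, and any such automorphism preserves $\XC$. So that image is zero.

The obstruction therefore comes from $\Hom(\XC,\AC\star\AC[1])$, which vanishes by \eqref{eq-stalk}. Together with the dual argument, this shows that $\XC$ is a summand of the parity complex $\BC\star\BC$. As $c(2\varpi_8)=62\not\equiv0$, the sheaf $\TC(2\varpi_8)$ is a summand of $\XC$, and is parity.

Finally take $T=T(2\varpi_8)$. Then $\BC\star\TC$ is parity, and hence so is $\XC$. Since $c(3\varpi_8)=96\not\equiv62$, it has $\TC(3\varpi_8)$ as a summand.
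\end{proof}

\subsection{Type $E_8$ in characteristic $2$}

\begin{proof}[Proof of Theorem~\ref{thm-E8}]
The first assertion follows from Theorem~\ref{thm-vanishing} and Proposition~\ref{prop-acyclic}. For the converse we imitate Higman's criterion for relative projectivity. Suppose that $\TC=\TC(\lambda)$ is parity and that $\lambda$ does not vanish on the subdiagram $D_4$.

The orbit $\Gr^\lambda$ is an affine bundle over a partial flag variety $\GD/\PD$, of dimension $d$ say. The derived group of the Levi factor of $\PD$ is a product of special linear groups. So the orbits of the corresponding parahoric subgroup have even equivariant cohomology. By \cite[Corollary 2.9]{JMW1}, the restriction map
\[
\Hom^\bullet_{\PD}(\TC,\TC)\to H^*_{\PD}(\Gr^\lambda)=H^*_{\PD}(\GD/\PD)
\]
is surjective. Lift the class of the base point and integrate over $\GD/\PD$. This gives $\GD$-equivariant morphisms
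\[
\TC\to\TC\otimes R\Gamma(\GD/\PD)[2d]\to\TC .
\]
Their composite is the identity on $\Gr^\lambda$, and so is an automorphism.

By \cite{Bo}, the Levi subgroup $\MD$ of type $D_4$ contains an elementary abelian $2$-subgroup $\Gamma$ lying in no torus of $\MD$. It then lies in no torus of $\GD$. All elementary abelian subgroups of $\PD$ lie in tori, so $\Gamma$ has no fixed point on $\GD/\PD$. By the localization theorem, $H^*_{\Gamma,c}(Z,\TC)$ is a torsion $H^*_\Gamma(\mathrm{pt})$-module for every $\Gamma$-stable locally closed $Z\subset\Gr$.

A one-dimensional summand of $T(\lambda)|_\MB$, of weight $\nu$, would give a free summand of this module, with $Z$ the attracting set of $t^\nu$ for hyperbolic localization to $\MD$. So there is no such summand. Thus each summand $T_\MB(\nu)$ of $T(\lambda)|_\MB$ is parity, and $\nu$ does not vanish on the subdiagram. By Theorem~\ref{thm-main}(1), $\nu\notin C_\LB$. By Proposition~\ref{prop-free} for $D_4$, each summand is $e$-free.
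\end{proof}

\end{document}
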